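\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}

\newcommand{\FF}{{\mathcal F}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hypergraphs with zero or two edges\\ on every $r+1$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small
In 1984 Frankl and F\"uredi described the triple systems in which every four vertices span zero or two triples. They asked how many edges an $r$-uniform hypergraph can have if every $r+1$ vertices span zero or two edges. The limiting density is at most $1/r$, while the known constructions have density exponentially small in $r$. We show that the upper bound is correct up to a factor $2^{O(\log^* r)}$, where $\log^*$ is the iterated logarithm. When the number of vertices is $(1+o(1))r$, we determine the maximum asymptotically.}
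\end{abstract}

\section{Introduction}

\subsection{Notations}
An {\em $r$-graph} on a finite set $V$ is a subfamily of $\binom Vr$, the family of all $r$-subsets of $V$. Its members are called {\em edges}, and its {\em density} is the number of edges divided by $\binom{|V|}{r}$. A set of vertices {\em spans} the edges contained in it. We put $[n]=\{1,\dots,n\}$ and abbreviate $W\setminus\{x\}$ to $W-x$. Two sets are {\em adjacent} if they have the form $W-x$ and $W-y$ with distinct $x,y\in W$.

Logarithms are to base $2$, and $\log^* r$ is the number of times the logarithm must be applied to $r$ to reach a number not exceeding $1$.

\subsection{Three edges on $r+1$ vertices}
Frankl, F\"uredi, Goorevitch, Holzman and Simonyi~\cite{FFGHS} studied the fifteen Tur\'an problems that arise by forbidding some of the four types of triangles in a triple system. After their work only one of these is unsolved asymptotically. It concerns their configuration $\CC$, three triples on four vertices.

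The best known $\CC$-free construction has limiting density $\frac27$. It comes from a paper of Frankl and F\"uredi~\cite{FF84} on triple systems in which any four vertices span {\em exactly} zero or two triples. This condition is natural in every uniformity. Suppose that no $r+1$ vertices of an $r$-graph span three edges. Then, given an edge $S$ and a vertex $v\notin S$, there is at most one $x\in S$ for which $(S-x)\cup\{v\}$ is an edge. This inequality is the source of de Caen's upper bound $1/r$ on the limiting density. It holds with equality for all $S$ and $v$ precisely when every $r+1$ vertices span zero or two edges.

\subsection{Zero or two edges}
Call an $r$-graph a {\em $(0,2)$-family} if every set of $r+1$ vertices spans zero or two edges. For $n>r$ let $\rho(n,r)$ be the largest density of an $r$-uniform $(0,2)$-family on $n$ vertices. The property is inherited by induced subhypergraphs. By averaging, $\rho(n,r)$ is therefore non-increasing in $n$, and
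\begin{equation}\label{eq:mono}
 \rho(r):=\lim_{n\to\infty}\rho(n,r)\le \rho(n,r)\le\rho(r+1,r)=\frac{2}{r+1}.
\end{equation}

The problem of finding $\rho(n,r)$ was posed in~\cite{FF84}. To our knowledge, all lower bounds on $\rho(r)$ obtained so far are exponentially small in $r$. Our main result, Theorem~\ref{thm:main}, together with de Caen's bound, gives
$$
 \frac{1}{r\, C^{\log^* r}}\le \rho(r)\le \frac1r
$$
for an absolute constant $C$ and all $r\ge2$.

In Section~\ref{sec:few} we give a short construction for the case when $n$ is proportional to $r$. Section~\ref{sec:earlier} reviews earlier work, and Section~\ref{sec:main} contains the proof of the main result. The bounds are collected in Table~1.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\small
\begin{tabular}{|l|c|l|}
\hline
range & largest density & reference\\ \hline
$r=3$, $n\to\infty$ & $5/18$ & Frankl, F\"uredi~\cite{FF84}\\
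$r=4$, $n\to\infty$ & $1/4$ & Baber; Gunderson, Semeraro~\cite{GS}\\
any $r$, $n\to\infty$ & $\ge 2^{1-r}$ & Frankl, F\"uredi~\cite{FF84}\\
any $r$, $n\to\infty$ & $\le 1/r$ & de Caen~\cite{dC}, see~\cite{GS}\\ \hline
$r\to\infty$, $n/r\to1$ & $(2+o(1))/r$ & Theorem~\ref{thm:few}\\
$n=O(r)$ & $\Theta(1/r)$ & Theorem~\ref{thm:few}\\
all $n>r\ge2$ & $\ge 1/(r\,C^{\log^* r})$ & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{Earlier and new bounds for $r$-uniform $(0,2)$-families on $n$ vertices.}
\end{table}

\section{The starting case: few vertices}\label{sec:few}

Let $r=2s-1$ be odd. For a set $S=\{a_1<\dots<a_r\}\subseteq[n]$ put
$$
 P(S)=a_2+a_4+\dots+a_{r-1}.
$$
For each residue $b$ modulo $n-s$, let $\FF_b$ consist of the $r$-sets $S$ with $P(S)\equiv b$. Two familiar devices are combined here. Fixing the vertices in even positions decomposes the complete $r$-graph into complete $r$-partite ones (see Alon~\cite{Alon}), and sums modulo an integer are used to build constant weight codes (Graham and Sloane~\cite{GrSl}).

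\begin{thm}\label{thm:few}
Let $n>r$. If $r$ is odd, then $\binom{[n]}r$ can be partitioned into $n-\frac{r+1}2$ $(0,2)$-families. Consequently
$$
 \rho(n,r)\ge
 \begin{cases}
  \dfrac{1}{n-(r+1)/2} & \text{if $r$ is odd,}\\[3mm]
  \dfrac rn\cdot\dfrac{1}{n-1-r/2} & \text{if $r$ is even.}
 \end{cases}
$$
In particular, $\rho(n,r)=\Theta(1/r)$ if $n=O(r)$, and $\rho(n,r)=(2+o(1))/r$ if $r\to\infty$ and $n/r\to1$.
\end{thm}

\begin{proof}
Let $r=2s-1$ and $W=\{w_1<\dots<w_{2s}\}\subseteq[n]$. For $1\le i\le s$ the sets $W-w_{2i-1}$ and $W-w_{2i}$ have the same vertices in even positions. Denote their common value of $P$ by $P_i$. Then $P_i-P_{i+1}=w_{2i+1}-w_{2i}>0$, and
$$
 P_1-P_s=w_{2s}-w_1-\sum_{i=1}^s(w_{2i}-w_{2i-1})\le n-1-s.
$$
So $P_1,\dots,P_s$ are distinct modulo $n-s$, and $W$ spans zero or two edges of each $\FF_b$.

If $r$ is even, take a largest $(r-1)$-uniform $(0,2)$-family on $[n-1]$ and add the vertex $n$ to all its edges. The result is a $(0,2)$-family, so $\rho(n,r)\ge\frac rn\,\rho(n-1,r-1)$. The last sentence of the theorem follows by comparison with~\eqref{eq:mono}.
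\end{proof}

A blow-up of a $(0,2)$-family is again a $(0,2)$-family. Applying this with $n=r^2$ already gives $\rho(r)\ge 1/(2r^2)$ for odd $r$. The loss comes from recording the exact identity of every second vertex. In Section~\ref{sec:main} we record much less.

\section{Earlier results}\label{sec:earlier}

Frankl and F\"uredi~\cite{FF84} classified the $3$-uniform $(0,2)$-families. Each is either a blow-up of a certain design with ten triples on six vertices, or consists of the triangles containing the origin among points on a circle. Hence $\rho(3)=\frac5{18}$. Iterating the first construction gives the lower bound $\frac27$ for the Tur\'an density of $\CC$. The best upper bound, slightly below $0.287$, is due to Falgas-Ravry and Vaughan~\cite{FRV}. The second construction extends to simplices containing the origin and gives $\rho(r)\ge2^{1-r}$.

The value $\rho(4)=\frac14$ was found by Baber, using random tournaments. Gunderson and Semeraro~\cite{GS} determined $\rho(n,4)$ for infinitely many $n$; see also Belkouche, Boussa\"iri, Lakhlifi and Zaidi~\cite{BBLZ}. As shown in~\cite{GS}, the counting argument of de Caen~\cite{dC} gives at most $\frac{n}{r^2}\binom n{r-1}$ edges whenever no $r+1$ vertices span three edges. Thus $\rho(r)\le 1/r$.

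Let $\pi_r$ be the largest limiting density under this weaker condition of at most two edges. Then $\rho(r)\le\pi_r\le1/r$. Sidorenko~\cite{Sid} proved $\pi_r\ge r^{-2}$, and Yang and Zhu~\cite{YZ} proved $\pi_r\ge r^{-1}(\log r)^{-2-o(1)}$. Recently Pikhurko, Yang and Zhu~\cite{PYZ} obtained $\pi_r\ge(e^{-1}-o(1))/r$. They report that Pickhardt independently proved $\pi_r=\Theta(1/r)$.

These results give no lower bound on $\rho(r)$, because they allow an $(r+1)$-set to span a single edge. Their proofs discard inconvenient edges. This cannot be done freely in a $(0,2)$-family, where each edge and each vertex outside it force another edge.

We use three ideas from earlier work. Defining the edges by linear independence over $\mathbb F_2$ follows Ellis, Ivan and Leader~\cite{EIL}. Splitting the vertex set into blocks and adding up colors of the traces appears in~\cite{YZ}. The quadratic term in~\eqref{eq:H} is a weighted form of the Varshamov--Tenengolts checksum, which Levenshtein~\cite{Lev} used to correct a deletion.

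\section{Arbitrarily many vertices}\label{sec:main}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for all $n>r\ge2$,
$$
 \rho(n,r)\ge\frac{1}{r\,C^{\log^* r}}.
$$
\end{thm}

We first note a geometric consequence. A nonempty family of $(d+1)$-sets is a $d$-dimensional {\em weak pseudomanifold} if every $d$-set lies in zero or two of its members. No connectivity is required. The $d$-sets lying in two members are its {\em ridges}.

\begin{cor}
For all $d\ge1$ and $n\ge d+3$ there is a $d$-dimensional weak pseudomanifold on at most $n$ vertices with at least $\frac12\,C^{-\log^* n}\binom nd$ ridges.
\end{cor}

\begin{proof}
Put $r=n-d-1$ and take the complements of the edges of a largest $r$-uniform $(0,2)$-family on $[n]$. The ridges are the complements of the $(r+1)$-sets spanning two edges. The proportion of such sets is $\frac{r+1}2\rho(n,r)$.
\end{proof}

\subsection{Preparations for the proof}

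\begin{defi}
A {\em cell} is a set $X$ of vertices, together with a partition of $X$ into {\em classes} and a positive integer $k$ called its {\em demand}. Its {\em members} are the $k$-subsets of $X$ having at most one vertex in each class.

A {\em box} on $V$ is a collection of cells whose vertex sets partition $V$. Its {\em members} are the subsets of $V$ that meet each cell in a member of that cell. The {\em width} of a box is the largest demand of its cells.
\end{defi}

It is essential that the cells cover all of $V$ and that every demand is positive. Since any two $r$-subsets of an $(r+1)$-set are adjacent, we have the following.

\begin{obs}\label{obs:union}
Let $\BB_1,\dots,\BB_p$ be boxes on $V$ with members of size $r$. Suppose that members of different boxes are never equal or adjacent. If $\FF_i$ is a $(0,2)$-family on $V$ consisting of members of $\BB_i$, then $\FF_1\cup\dots\cup\FF_p$ is a $(0,2)$-family.
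\end{obs}

We will show that a box of small width contains a large $(0,2)$-family. Then we partition a constant proportion of all $r$-sets into boxes of width $O(\log^* r)$. Finally, we color these boxes with $r\,2^{O(\log^* r)}$ colors so that Observation~\ref{obs:union} applies to each color class.

\subsection{A construction based on determinants}

The bound in the next lemma does not depend on the number of cells.

\begin{lem}\label{lem:det}
Let $\BB$ be a box on $V$ of width at most $K$. There is a $(0,2)$-family on $V$ that consists of members of $\BB$ and contains at least a proportion $4^{-(K-1)}$ of them.
\end{lem}

\begin{proof}
Order each cell linearly so that its classes are intervals. For $1\le i\le K-1$ let $d_i$ be the number of cells with demand greater than $i$. To every class of each such cell assign a uniformly random vector of $\mathbb F_2^{d_i}$, and write $\varphi_i(v)$ for the vector assigned to the class of $v$. All choices, for all $i$, are independent.

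Call $S\subseteq V$ {\em balanced} if the number of its vertices in each cell equals the demand of that cell. For balanced $S$ define a $d_i\times d_i$ matrix $M_i(S)$ as follows. Each cell $X$ of demand $k>i$, with $S\cap X=\{a_1<\dots<a_k\}$, contributes the column
$$
 \varphi_i(a_i)+\varphi_i(a_{i+1}).
$$
Let $\FF$ consist of the balanced sets $S$ with $\det M_i(S)=1$ for all $i$. The determinant of an empty matrix is $1$.

If a balanced set is not a member of $\BB$, then two of its consecutive vertices lie in the same class. So some column is zero, and the set is not in $\FF$. For a member of $\BB$ all columns of all the matrices are independent and uniform. A uniform square matrix over $\mathbb F_2$ is invertible with probability at least $\prod_{j\ge1}(1-2^{-j})>\frac14$. Hence $\FF$ has the required size for some choice of the vectors.

We show that $\FF$ is a $(0,2)$-family for every choice. Suppose that $W$ is obtained from an edge of $\FF$ by adding a vertex. This vertex lies in a cell $X$ of some demand $k$. Write $W\cap X=\{w_1<\dots<w_{k+1}\}$. The only balanced subsets of $W$ are the sets $W-w_j$, and they have the same columns for all cells other than $X$.

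For $i\ge k$ the determinant $\det M_i(W-w_j)$ is therefore $1$ for all $j$. For $i<k$ it is a fixed linear function of the column belonging to $X$. So there are functions $\psi_i:X\to\mathbb F_2$ with the following property. If $(W-w_j)\cap X=\{a_1<\dots<a_k\}$, then $W-w_j\in\FF$ if and only if
\begin{equation}\label{eq:prod}
 \prod_{i=1}^{k-1}\bigl(\psi_i(a_i)+\psi_i(a_{i+1})\bigr)=1.
\end{equation}

Put $\alpha_i=\psi_i(w_i)+\psi_i(w_{i+1})$ and $\beta_i=\psi_i(w_{i+1})+\psi_i(w_{i+2})$. The $i$th factor in~\eqref{eq:prod} is $\alpha_i$ if $i<j-1$, it is $\alpha_i+\beta_i$ if $i=j-1$, and it is $\beta_i$ if $i\ge j$. Define
$$
 z_j=\alpha_1\cdots\alpha_{j-1}\,\beta_j\cdots\beta_{k-1}\quad(1\le j\le k),\qquad z_0=z_{k+1}=0.
$$
Then the product in~\eqref{eq:prod} equals $z_{j-1}+z_j$ for every $1\le j\le k+1$. So the number of edges spanned by $W$ is the number of changes in the sequence $z_0,z_1,\dots,z_{k+1}$.

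The condition $\alpha_1\cdots\alpha_{j-1}=1$ holds on an initial segment of $[k]$, and $\beta_j\cdots\beta_{k-1}=1$ holds on a final segment. Thus $\{j:z_j=1\}$ is an interval, and there are zero or two changes.
\end{proof}

\subsection{Partitioning the subsets of a block}

Put $D_t=10^4+t$ for $2\le t\le5$, and for $t\ge 2$ let
$$
 D_{t+4}=\bigl\lfloor 2^{D_t^{1/3}}\bigr\rfloor,\qquad N_t=(D_t+1)^{5\lfloor\log D_t\rfloor}.
$$
For an integer $d\ge0$ let
$$
 \kappa(d)=\min\{t\ge2: d\le D_t\}.
$$
The function $g(x)=\lfloor2^{x^{1/3}}\rfloor$ is strictly increasing on the integers $x\ge10^4$, and $D_6>D_5$. So the sequence $D_t$ is strictly increasing. Also $g(g(x))\ge2^x$ for large $x$. It follows that
\begin{equation}\label{eq:kappa}
 \kappa(d)\le\kappa(d+1)\le\kappa(d)+1,\qquad \kappa(r)=O(\log^* r)\quad(r\ge2).
\end{equation}
Since $D_t^{1/3}\ge20$, we also have
\begin{equation}\label{eq:N}
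 N_{t+4}\le2^{10(\log D_{t+4})^2}\le2^{10D_t^{2/3}}\le2^{D_t/2}.
\end{equation}

A {\em block} is a linearly ordered set $U$ of size $2^h$. For $0\le d\le h$ it splits into $2^d$ intervals of equal size, the {\em dyadic intervals of depth $d$}.

\begin{lem}\label{lem:block}
Let $U$ be a block. To each $A\subseteq U$ with $|A|\ge2$ one can assign a box $\BB(A)$ on $U$, an integer $\lambda(A)\ge2$ called its {\em level}, and a {\em color} $c(A)\in\{0,\dots,N_{\lambda(A)}-1\}$, so that the following hold.
\begin{enumerate}
\item[{\rm(B1)}] $A$ is a member of $\BB(A)$. Every member of $\BB(A)$ has the same box, level and color as $A$.
\item[{\rm(B2)}] The width of $\BB(A)$ is at most $\lambda(A)+2$.
\item[{\rm(B3)}] If $\lambda(A)>t\ge2$, then $|A|>D_t$ or two vertices of $A$ lie in the same dyadic interval of depth $D_t$.
\item[{\rm(B4)}] If $|A|=2$, then $\lambda(A)=2$. If $|A|\ge3$ and $x\in A$, then $|\lambda(A)-\lambda(A-x)|\le3$.
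\item[{\rm(B5)}] Adjacent sets with the same level and the same color have the same box.
\end{enumerate}
\end{lem}

\begin{proof}
All our cells will have the following form. The vertex set is an interval $X=X^-\cup X^0\cup X^+$ of $U$, where $X^-,X^0,X^+$ are consecutive intervals and $X^-,X^+$ may be empty. The classes are the {\em left class} $X^-$, the {\em right class} $X^+$ (when nonempty), and the singletons of $X^0$.

\medskip\noindent{\bf Splitting a cell.}\enskip
Let $X$ be such a cell with demand $k\ge4$, and let $B=\{b_1<\dots<b_k\}$ be one of its members. Call $b_2,\dots,b_{k-1}$ the {\em inner} vertices of $B$, and $b_{\lceil k/2\rceil}$ its {\em middle} vertex. The middle vertex is inner, and all inner vertices lie in $X^0$.

Say that a dyadic interval of depth $d$ is {\em crowded} if it contains at least $\kappa(d)$ inner vertices. The block $U$ is crowded, a singleton is not, and every dyadic interval containing a crowded one is crowded. Let $I$ be the deepest crowded interval containing the middle vertex, and let $d$ be its depth. We say that the split {\em uses} $I$.

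Partition $X$ into four consecutive intervals $Z_0,Z_1,Z_2,Z_3$, some possibly empty, with $Z_1\cup Z_2=I\cap X^0$, as follows.
\begin{itemize}
\item[--] If $I$ has fewer than $\kappa(d+1)$ inner vertices, put $Z_1=I\cap X^0$ and $Z_2=\emptyset$.
\item[--] Otherwise let $Z_1,Z_2$ be the intersections of $X^0$ with the two halves of $I$. The half containing the middle vertex is not crowded, so both $Z_1$ and $Z_2$ contain inner vertices.
\end{itemize}
Let $k_i$ be the number of inner vertices in $Z_i$. The {\em outcome} of the split is $(I,k_0,k_1,k_2,k_3)$, and its {\em signature} is $(d,k_0,k_1,k_2,k_3)$.

Each $Z_i$ with $k_i>0$ becomes a new cell. If $k_0>0$, the first new cell keeps the left class $X^-$. If $k_0=0$, we attach $Z_0$ to the first new cell as its left class. The right end is treated symmetrically, and all other classes are singletons. The cell coming from $Z_i$ receives demand $k_i$, with one added if it is the first cell and one added if it is the last. Thus the new cells form a box on $X$, which is determined by the outcome and has $B$ as a member.

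We check that every member $B'$ of this box is a member of the old cell and has the same outcome as $B$. The new left and right classes contain $X^-$ and $X^+$, respectively, which gives the first assertion. They contain no inner vertex of $B'$, so $B'$ has exactly $k_i$ inner vertices in $Z_i$. Hence $I$ is crowded for $B'$, and the middle vertices of $B$ and $B'$ lie in the same $Z_i$. In the first of the two cases above neither half of $I$ can be crowded. In the second case the half containing the middle vertex has as many inner vertices as before, so it is not crowded. Thus $B'$ uses $I$ too, and the outcome is the same.

Declare {\em final} the new cell containing the middle vertex. By~\eqref{eq:kappa} its demand is at most
\begin{equation}\label{eq:final}
 (\kappa(d+1)-1)+2\le\kappa(d)+2.
\end{equation}
Every other new cell has demand at most $k/2$. Cells of demand at most $3$ are also declared final.

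\medskip\noindent{\bf The box, the level and the color.}\enskip
Given $A$, start with the single cell $U$, with singleton classes and demand $|A|$. In each round split every non-final cell $X$, using its member $A\cap X$. After at most $\lfloor\log|A|\rfloor$ rounds all cells are final. They form $\BB(A)$.

Let $\lambda(A)$ be the smallest $t\ge2$ such that $|A|\le D_t$ and all intervals used have depth at most $D_t$. For this $t$, all entries of all signatures lie between $0$ and $D_t$. For each of the rounds $1,\dots,\lfloor\log D_t\rfloor$, add up the signatures of that round, coordinatewise modulo $D_t+1$. A round without splits contributes the zero vector. There are $N_t$ possible lists of such sums. Fix a numbering of them by $0,\dots,N_t-1$, and let $c(A)$ be the number of the list obtained.

Property (B1) follows by applying the above check to each split. Property (B2) follows from~\eqref{eq:final}. Property (B3) holds because every interval used contains at least two vertices of $A$.

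\medskip\noindent{\bf Proof of (B4).}\enskip
If $|A|=2$, there are no splits and $\lambda(A)=2$. Now let $A,A'$ have at least two elements each, and let one of them be obtained from the other by deleting a vertex. Put $t=\lambda(A')$. By symmetry it suffices to show $\lambda(A)\le t+3$.

We have $\kappa(|A|)\le t+1$ by~\eqref{eq:kappa}. Suppose that $A$ uses an interval $I$ of depth $d>D_t$. Then $|A'\cap I|\ge\kappa(d)-1$. Every boundary between two cells of $\BB(A')$ is an end of a dyadic interval of depth at most $D_t+1\le d$. So $I$ lies inside one cell of $\BB(A')$. By (B2) we get $\kappa(d)-1\le t+2$, as needed.

\medskip\noindent{\bf Proof of (B5).}\enskip
Let $A=W-x$ and $A'=W-y$ have the same level and color. We show by induction that in every round all their splits have the same outcomes.

Suppose that this holds before a given round. Then the current cells are the same for $A$ and $A'$, and so is the set of final cells. Since $A$ and $A'$ both meet all the demands, $x$ and $y$ lie in the same cell $X$. In the other cells $A$ and $A'$ coincide, so the outcomes there agree. If $X$ is final, we are done.

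Otherwise the equality of the colors forces the two signatures in $X$ to be equal, say to $(d,k_0,k_1,k_2,k_3)$. Let $I$ and $I'$ be the intervals used, and put $u=k_0+2$. As $k_1+k_2\ge2$, the interval $I$ contains the $u$th and the $(u+1)$st vertex of $A\cap X$. The $(u+1)$st vertex of $W\cap X$ lies weakly between these two, so it belongs to $I$. For the same reason it belongs to $I'$. Dyadic intervals of equal depth that intersect are equal, so $I=I'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: the boxes}

Put $m=4r$ and $L=\kappa(r)$. Let $V$ be the disjoint union of $m$ blocks $U_1,\dots,U_m$, each of size $2^h$. By~\eqref{eq:mono} it is enough to prove the theorem for $n=m2^h$, with a constant independent of $h$.

Given a set $S\subseteq V$, call $U_j$ {\em heavy} if $|S\cap U_j|\ge2$ and {\em light} otherwise. A light block containing a vertex of $S$ is {\em single}. For a heavy block let $\lambda_j$ and $c_j$ be the level and color of $S\cap U_j$, and let $\eps_j\in\{0,1\}$ be the parity of $|S\cap U_j|$. For every light block, even an empty one, put $\lambda_j=0$, $c_j=0$ and $\eps_j=1$. The pair $\ell_j=(\lambda_j,\eps_j)$ is the {\em label} of the block.

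Define the non-decreasing weights $w_t=N_{t+3}$ for $t\ge0$, and put $C_0=w_2+1$. Call an $r$-set {\em good} if
\begin{enumerate}
\item[(G1)] it has at least one single block,
\item[(G2)] $\lambda_j\le L$ for all $j$, and
\item[(G3)] $\sum_{j=1}^m w_{\lambda_j}\le4C_0m$.
\end{enumerate}

\begin{claim}\label{cl:good}
At least a quarter of all $r$-subsets of $V$ are good.
\end{claim}

\begin{proof}
Let $S$ be a uniformly random $r$-set. It contains any $i$ given vertices with probability at most $(r/n)^i=(2^{-h}/4)^i$.

The expected number of ordered pairs of distinct vertices of $S$ lying in a common block is therefore at most $m/16=r/4$. If (G1) fails, there are at least $r$ such pairs. So this happens with probability at most $\frac14$.

By (B3), for every $j$ and $t\ge2$,
$$
 \Pr(\lambda_j>t)\le4^{-D_t}+2^{D_t}\bigl(2^{-D_t}/4\bigr)^2\le2^{-D_t}.
$$
Since $r\le D_L$, condition (G2) fails with probability at most $4D_L2^{-D_L}<\frac14$. By~\eqref{eq:N},
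$$
 \mathbb E\,w_{\lambda_j}\le w_2+\sum_{t\ge2}w_{t+1}2^{-D_t}\le w_2+\sum_{t\ge2}2^{-D_t/2}\le C_0.
$$
So (G3) fails with probability at most $\frac14$, by Markov's inequality.
\end{proof}

We now assign a box on $V$ to each good set $S$. Let $j_1<\dots<j_q$ be the indices of its single blocks, and put $s=\lfloor(q-1)/2\rfloor$. Call the blocks with indices $j_2,j_4,\dots,j_{2s}$ {\em marked}. The cells are the following.
\begin{itemize}
\item[--] Each heavy block $U_j$ is divided into the cells of $\BB(S\cap U_j)$.
\item[--] Each marked block is a cell with one class and demand $1$.
\item[--] The marked blocks separate the other light blocks into $s+1$ groups. The union of each group is a cell, whose classes are its blocks. The first $s$ of these cells have demand $1$, and the last has demand $q-2s\in\{1,2\}$.
\end{itemize}
The set $S$ is a member of this box. Every member has the same heavy blocks, the same number $q$ and the same marked blocks as $S$. By (B1) it also has the same labels and the same colors $c_j$. Hence it is good and is assigned the same box. Thus the good sets are partitioned into boxes. By (B2) and (G2), these have width at most $L+2$.

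\subsection{Proof of Theorem~\ref{thm:main}: the coloring}

For two labels define
$$
 \omega\bigl((\lambda,\eps),(\lambda',\eps')\bigr)=(\eps'-\eps)\,w_{\min\{\lambda,\lambda'\}}.
$$
This function is antisymmetric. For a good set $S$ put
\begin{equation}\label{eq:H}
 P(S)=\sum_{i=1}^s j_{2i},\qquad Q(S)=\sum_{j=1}^m c_j,\qquad R(S)=\sum_{1\le i<j\le m}\omega(\ell_i,\ell_j),
\end{equation}
and let $H=P+Q+R$. Put $M=(16C_0+1)m$. The color $\chi(S)$ consists of the residue of $H(S)$ modulo $M$ and, for each label, the residue modulo $3$ of the number of blocks having that label.

By (G2) at most $2L$ labels can occur, so $\chi$ takes at most $9^LM$ values. It is constant on each of our boxes.

\begin{claim}\label{cl:color}
Adjacent good sets $S,S'$ with $\chi(S)=\chi(S')$ belong to the same box.
\end{claim}

\begin{proof}
Write $S=W-x$ and $S'=W-y$, with $x\in U_j$, $y\in U_{j'}$ and $j\le j'$. The label sequences of $S$ and $S'$ differ in at most two places. Each label occurs in them equally often modulo $3$, hence equally often.

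We will use the following simple fact. If an element $j'$ of an increasing list of integers is replaced by a smaller integer $j$ not on the list, and the list is sorted again, then no entry increases and the total decrease is $j'-j$.

\medskip\noindent{\bf Case 1}\enskip $j=j'$.

The sets $S$ and $S'$ have the same number of vertices in every block, so they have the same heavy, single and marked blocks. If $U_j$ is light for them, they have the same box.

Suppose that $U_j$ is heavy. All other labels agree, so its label $(\lambda,\eps)$ is also the same for $S$ and $S'$. Then
$$
 |H(S)-H(S')|=|c(S\cap U_j)-c(S'\cap U_j)|<N_\lambda\le w_\lambda<M
$$
by (G3). This difference is divisible by $M$, so it is zero. Now (B5) shows that $S$ and $S'$ have the same box.

\medskip
In the remaining cases $j<j'$. Let $a$ and $b$ be the labels of $U_j$ and $U_{j'}$ for $W$. Let $a^-$ be the label of $U_j$ for $S$, and $b^-$ the label of $U_{j'}$ for $S'$. In positions $j,j'$ the set $S$ has the labels $a^-,b$, and $S'$ has the labels $a,b^-$. These two pairs are equal as multisets.

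Deleting the vertex of a single block does not change its label, whereas deleting a vertex of a heavy block changes $\eps$. So there are two possibilities.

\medskip\noindent{\bf Case 2}\enskip $j<j'$, and both blocks are single for $W$.

Here $S$ and $S'$ have the same heavy blocks and agree on them. So $Q(S)=Q(S')$ and $R(S)=R(S')$. The list of single blocks of $S'$ arises from that of $S$ by replacing $j'$ by $j$. Hence $0\le P(S)-P(S')<m$. This difference is divisible by $M$, so it is zero. As no entry of the list increased, $S$ and $S'$ have the same marked blocks, and thus the same box.

\medskip\noindent{\bf Case 3}\enskip $j<j'$, both blocks are heavy for $W$, $a=b$ and $a^-=b^-$.

We show that this cannot happen. Write $a=(\lambda,\eps)$ and $a^-=(\lambda^-,\eps^-)$, and put $\eta=\eps-\eps^-\in\{1,-1\}$ and $t=\min\{\lambda,\lambda^-\}$. Below, $\ell_i=(\lambda_i,\eps_i)$ denotes the labels for $S$.

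The label sequence of $S'$ arises from that of $S$ by exchanging the entries in positions $j$ and $j'$. By antisymmetry,
$$
 R(S)-R(S')=2\omega(a^-,a)+2\sum_{j<i<j'}\bigl(\omega(\ell_i,a)-\omega(\ell_i,a^-)\bigr).
$$
We have $\omega(a^-,a)=\eta w_t$. The $i$th term of the sum is $\eta w_{\min\{\lambda_i,\lambda\}}$ if $\eps_i=\eps^-$, and it is $\eta w_{\min\{\lambda_i,\lambda^-\}}$ if $\eps_i=\eps$. So all terms have the sign $\eta$. Since $w_t\le w_{\lambda_j}$, condition (G3) gives
\begin{equation}\label{eq:R}
 2w_t\le\eta\bigl(R(S)-R(S')\bigr)\le8C_0m.
\end{equation}

By (B4) both $\lambda$ and $\lambda^-$ are at most $t+3$. So the four colors of the blocks $U_j,U_{j'}$ for $S,S'$ lie between $0$ and $N_{t+3}-1=w_t-1$. Hence
\begin{equation}\label{eq:Q}
 |Q(S)-Q(S')|<2w_t\le8C_0m.
\end{equation}

If $\lambda^-\ge2$, both blocks remain heavy after the deletions, and $P(S)=P(S')$. If $\lambda^-=0$, each of the two blocks contains exactly two vertices of $W$, and so $\eta=-1$. In this case the list of single blocks of $S$ arises from that of $S'$ by replacing $j'$ by $j$. Either way,
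\begin{equation}\label{eq:P}
 0\le\eta\bigl(P(S)-P(S')\bigr)<m.
\end{equation}

Together, \eqref{eq:R}, \eqref{eq:Q} and~\eqref{eq:P} give $0<\eta\bigl(H(S)-H(S')\bigr)<M$. This contradicts $H(S)\equiv H(S')\pmod M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: the end}

By Claim~\ref{cl:good}, some value of $\chi$ is taken on at least $\binom nr/(4\cdot9^LM)$ good sets. Apply Lemma~\ref{lem:det} with $K=L+2$ to each box of this color. By Claim~\ref{cl:color} and Observation~\ref{obs:union}, the union of the resulting families is a $(0,2)$-family. Its density is at least
$$
 \frac{4^{-(L+1)}}{4\cdot9^LM}=\frac{1}{64\,(16C_0+1)\cdot36^L\cdot r}.
$$
Here $C_0$ is an absolute constant and $L=O(\log^* r)$ by~\eqref{eq:kappa}. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsubsection{Remark}
We have not proved that $\rho(r)=\Theta(1/r)$. The main obstacle is that our boxes have unbounded width, and Lemma~\ref{lem:det} loses a constant factor for each unit of width. We do not know whether $r\rho(r)$ is bounded away from zero. Our constants are very large, and the results say nothing new about $r=3$, where the conjectured Tur\'an density $\frac27$ of $\CC$ remains open.

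\begin{thebibliography}{99}
\small

\bibitem{Alon} N. Alon, Decomposition of the complete $r$-graph into complete $r$-partite $r$-graphs, {\em Graphs Combin.} 2 (1986), 95--100.

\bibitem{BBLZ} W. Belkouche, A. Boussa\"iri, S. Lakhlifi and M. Zaidi, An exact extremal result for tournaments and 4-uniform hypergraphs, arXiv:1802.07621.

\bibitem{dC} D. de Caen, Extension of a theorem of Moon and Moser on complete subgraphs, {\em Ars Combin.} 16 (1983), 5--10.

\bibitem{EIL} D. Ellis, M.-R. Ivan and I. Leader, Tur\'an densities for daisies and hypercubes, {\em Bull. London Math. Soc.} 56 (2024), 3838--3853.

\bibitem{FRV} V. Falgas-Ravry and E. R. Vaughan, Applications of the semi-definite method to the Tur\'an density problem for 3-graphs, {\em Combin. Probab. Comput.} 22 (2013), 21--54.

\bibitem{FF84} P. Frankl and Z. F\"uredi, An exact result for 3-graphs, {\em Discrete Math.} 50 (1984), 323--328.

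\bibitem{FFGHS} P. Frankl, Z. F\"uredi, I. Goorevitch, R. Holzman and G. Simonyi, Triangle-free triple systems, arXiv:2405.16452.

\bibitem{GrSl} R. L. Graham and N. J. A. Sloane, Lower bounds for constant weight codes, {\em IEEE Trans. Inform. Theory} 26 (1980), 37--43.

\bibitem{GS} K. Gunderson and J. Semeraro, Tournaments, 4-uniform hypergraphs, and an exact extremal result, {\em J. Combin. Theory Ser. B} 126 (2017), 114--136.

\bibitem{Lev} V. I. Levenshtein, Binary codes capable of correcting deletions, insertions, and reversals, {\em Soviet Physics Dokl.} 10 (1966), 707--710.

\bibitem{PYZ} O. Pikhurko, J. Yang and X. Zhu, Tur\'an densities of hypergraph augmentations, arXiv:2610.11757.

\bibitem{Sid} A. Sidorenko, Tur\'an numbers of $r$-graphs on $r+1$ vertices, {\em J. Combin. Theory Ser. B} 169 (2024), 150--160.

\bibitem{YZ} J. Yang and X. Zhu, Near-optimal Tur\'an densities of $r$-graphs on $r+1$ vertices, arXiv:2608.18924.

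\end{thebibliography}

\end{document}
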